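\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Conventional Pivoting Cannot Minimize Latency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2009 Ballard, Demmel, Holtz and Schwartz \cite{BDHS} showed that conventional factorizations of a dense $n$-by-$n$ matrix, on $P$ processors with $O(n^2/P)$ words of memory each, need $\Omega(\sqrt P)$ messages. The parallel LU algorithm known to come close to this bound gives up partial pivoting, and they suggested that this cannot be avoided.

We prove that it cannot. Finding the pivots of partial pivoting takes $\Omega(P/\log P)$ messages along the critical path when $P\le\sqrt n$, which is tight up to logarithmic factors. It takes $\Omega((nP)^{1/3}/\log P)$ messages when $\sqrt n\le P\le n^{2-\delta}$, for any fixed $\delta>0$. Both bounds are polynomially larger than $\sqrt P$, and both hold no matter how many words are sent in total.

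These are bounds for the problem, in exact real arithmetic. The algorithm may use Strassen-like identities, recomputation, randomization, speculation and arbitrary sign tests, and it may exchange discrete information for free. We require only that the number of tests be bounded by some function of $n$, and that the numbers held between messages be rational functions of the input of degree polynomial in $n$.

The same bounds hold for complete and rook pivoting, Bunch--Kaufman $LDL^T$, QR with column pivoting, and Cholesky with diagonal pivoting.
\end{abstract}

\section{Introduction}

A parallel algorithm pays for communication in two ways: for the words it moves ({\em bandwidth}), and for the messages on its critical path ({\em latency}). Building on work on matrix multiplication \cite{HK81,ITT04}, Ballard, Demmel, Holtz and Schwartz \cite{BDHS} bounded both costs from below for conventional direct methods. For a dense $n$-by-$n$ matrix and $P$ processors with local memories of size $M=O(n^2/P)$, their bounds are $\Omega(n^2/\sqrt P)$ words and $\Omega(\sqrt P)$ messages.

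Without pivoting these bounds are attained up to logarithmic factors. With pivoting they have not been. ScaLAPACK's Gaussian elimination with partial pivoting synchronizes at every column, and so sends $\Theta(n\log P)$ messages \cite{SCALAPACK}. The communication-avoiding algorithms for LU \cite{GDX11}, rank-revealing QR \cite{DGGX15} and symmetric indefinite matrices \cite{BBD14} all change the pivoting rule. It is suggested in \cite{BDHS} that partial pivoting is incompatible with minimizing both costs. On a sequential machine this turned out to be false \cite{BDLST13}. When pivots need only be nonzero, communication-efficient parallel algorithms exist as well \cite{Tis07,ET26}.

For partial pivoting in parallel, we know of no earlier bound that separates it from unpivoted elimination. The bandwidth--latency tradeoff of \cite{SCKD16} holds with or without pivoting, and gives $\Omega(\sqrt P)$ messages at optimal bandwidth. Vavasis \cite{Vav89} proved that partial pivoting is complete for polynomial time. That result gives only a conditional bound on parallel time, in a model where processors cannot do long local computations between messages.

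In this paper we prove the separation. Suppose that each processor holds at most $M$ numbers, each a rational function of the input of degree at most $D$. Theorem~\ref{thm:LU} says that any algorithm that finds the pivot rows needs
\begin{equation}\label{eqn:main}
\Omega\left(\frac{\min\left(n^2/M,\; n/M^{1/3}\right)}{1+\log P+\log_M D}\right)
\end{equation}
rounds of communication. For $M\ge n^{3/2}$ the numerator is $n^2/M$. So, up to the denominator, one cannot beat the simple method in which one processor at a time factors as many whole columns as fit in its memory.

Unlike the bounds of \cite{BDHS}, the bound (\ref{eqn:main}) does not assume that any particular products are computed. Strong round lower bounds for unrestricted algorithms on bits run into open problems of circuit complexity \cite{RVW18}, and known ones restrict the contents of messages \cite{BKS17} or use a random oracle \cite{CHS20}. We avoid this obstacle by requiring correctness on all real inputs. Our hard matrices have near-ties at scales that depend on the algorithm. The theorem therefore covers algorithms that are correct in exact arithmetic. It says nothing about threshold pivoting, or about methods that are correct only for inputs of one fixed precision.

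Several ingredients come from elsewhere. Measuring real-valued information by the rank of a Jacobian is due to Abelson \cite{Abe80}. Mulmuley \cite{Mul99} proved parallel lower bounds by restricting tests of bounded degree to a family of inputs with few parameters, and Erickson \cite{Eri99} used adversaries with infinitesimals. A chain of lookups in tables too large for one machine is the hard problem of \cite{CHS20}. Making the pivot search simulate a computation goes back to \cite{Vav89}. Our main new tool, Lemma~\ref{lem:children}, limits what a processor can learn from any number of adaptive local tests.

Section~\ref{sec:general} describes the model and proves a general lower bound, Theorem~\ref{thm:general}. Section~\ref{sec:LU} applies it to partial pivoting, and Section~\ref{sec:other} to the other conventional pivoting rules. Section~\ref{sec:open} discusses attainability and open problems.

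\section{A General Lower Bound}\label{sec:general}

\subsection{The model}

The input is a real matrix $A$, and an algorithm runs in $S\ge1$ rounds. At the start of a round, each of the $P$ processors holds at most $M$ {\em words}, where $M\ge2$. A word is a quotient of two real polynomials of degree at most $D$ in the entries of $A$, whose denominator is nonzero at the given input. The processor then runs a finite decision tree, each node of which tests the sign of a polynomial in its own words. These trees may have any size, and these polynomials any degree.

At the end of the round, the outcomes of all tests are made public. The outcomes so far determine the words and the decision trees of the next round, and after round $S$ they determine the output. A randomized algorithm is a probability distribution on such algorithms, and must be correct with probability at least $2/3$ on every valid input.

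The model does not ask how the words are computed or delivered. So it includes every message-passing algorithm that performs a bounded number of arithmetic operations and comparisons, and whose stored numbers obey the degree bound. To see this, give each processor a clock that starts at 1. When a processor receives a message, set its clock to one more than the larger of its own clock and the sender's clock at the time of sending. The work that a processor does between two receives belongs to the round shown on its clock. An algorithm with $S-1$ messages on its critical path then uses at most $S$ rounds.

The degree bound is mild. Entries of triangular factors and Schur complements are ratios of minors, and the partial sums and linear combinations formed by blocked or Strassen-like elimination have degree polynomial in $n$. Integers extracted from the data by comparisons have degree zero. A number $f\sqrt g$, with $f$ and $g$ rational, may be held as two words, since by the Tarski--Seidenberg theorem a test on such numbers reduces to finitely many polynomial tests.

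\subsection{Nested families of inputs}

Our inputs depend on a vector $c$ and two scalars $z$ and $\eps$. We think of $\eps$ as very small, and write
\[
\eps_t=\eps^{3^t}.
\]
The scalar $z$ encodes a path in a tree, and step $t$ of the path is written at scale $\eps_t$.

A {\em nested family of depth $k$ and width $N$} has three parts. The first is a matrix $A(c,z,\eps)$ whose entries are real polynomials, of degree at most 2 in $z$. The second is a finite rooted tree in which every leaf has depth $k$ and every other node has at least $N$ children. The third is a polynomial $\phi_\nu(c,\eps)$ for each node $\nu$, called its {\em center}. The root has center 0. If $\nu$ has depth $t-1$, then each child $\sigma$ has center
\[
\phi_\sigma=\phi_\nu+\eps_t\psi_\sigma
\]
for some polynomial $\psi_\sigma(c,\eps)$. We require the following.
\begin{itemize}
\item {\bf N1:} $\psi_\sigma(c,0)$ is a real constant $d_\sigma$, and the children of a node have distinct constants.
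\item {\bf N2:} The children $\sigma$ of $\nu$ can be assigned distinct coordinates $c_\sigma$ of $c$ so that $\partial\psi_\sigma/\partial c_{\sigma'}$ is a nonzero real multiple of $\eps_t$ when $\sigma'=\sigma$, and is zero for every other child $\sigma'$.
\item {\bf N3:} For all sufficiently small $\eps>0$ and all $c$ in the unit cube, the matrices $A(c,\phi_\pi(c,\eps),\eps)$, one for each leaf $\pi$, are valid inputs, and no output is correct for two of them.
\end{itemize}

To read step $t+1$ of the path, one must first subtract the center reached at step $t$ with great accuracy. By N2, each of the $N$ possible centers involves a number of its own, and a processor with $M\ll N$ words cannot be ready for most of them.

The argument has four steps. (1) Call a node open if a given processor has a test that might resolve the scale of that node. (2) Use the degree bound to show that all but a few nodes are regular, in a sense defined below. (3) Show that a regular node has only $O(M)$ open children. (4) Conclude that on a random path all processors get stuck after logarithmically many steps in each round.

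\subsection{What one processor can learn in one round}

Fix a processor and its words. Substitute $A(c,z,\eps)$ into their numerators and denominators. This gives at most $2M$ polynomials in $(c,z,\eps)$, each of degree at most $2D$ in $z$. Let $\mathcal R$ be the real algebra that they generate. After multiplying by even powers of the denominators, every test of the processor is the sign of an element of $\mathcal R$.

At a node $\nu$ of depth $t-1$ we use the local coordinate $\zeta$ defined by $z=\phi_\nu+\eps_t\zeta$. A nonzero polynomial, or vector of polynomials, can then be written as
\[
f=\eps^a\bigl(\bar f(c,\zeta)+\eps\,h(c,\zeta,\eps)\bigr),\qquad \bar f\neq0 .
\]
We call $a$ the {\em order} and $\bar f$ the {\em leading part} of $f$ at $\nu$. The order extends to rational functions, and in this subsection $O(\eps^a)$ means order at least $a$. For a function of $(c,\eps)$ alone, the order does not depend on the node. If $\nu$ is a child of $\mu$, their coordinates are related by
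\begin{equation}\label{eqn:zoom}
\zeta_\mu=\psi_\nu+\varrho\,\zeta_\nu,\qquad \varrho=\eps_t/\eps_{t-1}.
\end{equation}

Call $\nu$ {\em closed} if the leading part at $\nu$ of every nonzero $f\in\mathcal R$ is independent of $\zeta$. Otherwise call it {\em open}.

\begin{lemma}\label{lem:closed}
All descendants of a closed node $\nu$ are closed. For almost every $c$, and all sufficiently small $\eps>0$, the processor's tests have the same outcomes at all leaves below $\nu$.
\end{lemma}

\begin{proof}
The substitution (\ref{eqn:zoom}) does not change a leading part that is independent of $\zeta$. At a leaf below $\nu$, the value of $\zeta$ is a polynomial in $(c,\eps)$. So if $\bar f(c)\ne0$, then $f$ has the sign of $\bar f(c)$ there for small $\eps$. There are only finitely many tests and leaves.
\end{proof}

Differentials below are taken in $(c,z)$, with $\eps$ held constant. Among the generators of $\mathcal R$, choose a maximal set $f_1,\dots,f_m$ whose differentials are linearly independent over $\R(c,z,\eps)$. Then $m\le2M$, and $df$ lies in the span of $df_1,\dots,df_m$ for every $f\in\mathcal R$. If $m=0$, every node is closed, so assume $m\ge1$.

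Let $J_\nu$ be the Jacobian matrix of $f_1,\dots,f_m$ with respect to $(\zeta_\nu,c)$. By a {\em minor} we mean an $m$-by-$m$ minor. Let $B_\nu$ be the vector of those minors of $J_\nu$ that use the $\zeta$ column. By (\ref{eqn:zoom}), we get $J_\nu$ from $J_\mu$ by adding $\partial\psi_\nu/\partial c_i$ times the $\zeta$ column to column $c_i$, for each $i$, and then multiplying the $\zeta$ column by $\varrho$. Hence
\begin{equation}\label{eqn:B}
B_\nu(\zeta)=\varrho\,B_\mu(\psi_\nu+\varrho\zeta),
\end{equation}
and every other minor of $J_\nu$ is a combination of minors of $J_\mu$ with coefficients in $\R[c,\eps]$.

\begin{lemma}\label{lem:minor}
If $\nu$ is open, then $B_\nu\ne0$, and no minor of $J_\nu$ has smaller order at $\nu$ than $B_\nu$.
\end{lemma}

\begin{proof}
Otherwise some nonzero minor that avoids the $\zeta$ column has smaller order than every minor that uses it. Cramer's rule then gives a vector field $\partial/\partial\zeta+\sum_iX_i\,\partial/\partial c_i$, with all $X_i=O(\eps)$, that annihilates $f_1,\dots,f_m$. It therefore annihilates all of $\mathcal R$. Applying it to $f\in\mathcal R$ and taking the terms of lowest order gives $\partial\bar f/\partial\zeta=0$. So $\nu$ is closed.
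\end{proof}

By (\ref{eqn:B}), if $B_\nu=0$ at one node then this holds at every node, and all nodes are closed. Assume this is not the case. For a node $\nu$ with parent $\mu$, let $\mult(\nu)$ be the multiplicity of $d_\nu$ as a zero of the leading part $\bar B_\mu$, viewed as a vector polynomial in $\zeta$ over $\R(c)$. Call $\nu$ {\em regular} if $\mult(\nu)=0$.

\begin{lemma}\label{lem:irregular}
At each positive depth there are at most $4MD$ irregular nodes.
\end{lemma}

\begin{proof}
Let $\deg(\nu)$ be the degree of $\bar B_\nu$ in $\zeta$. At the root it is at most $2mD\le4MD$. By N1, the multiplicities of the children of $\mu$ sum to at most $\deg(\mu)$. So it suffices to show that $\deg(\nu)\le\mult(\nu)$.

Scale $B_\mu$ to have order 0, and expand it as $\sum_lb_l(c,\eps)(\zeta_\mu-\psi_\nu)^l$. Every $b_l$ is $O(1)$, and $b_l$ has order exactly 0 for $l=\mult(\nu)$. By (\ref{eqn:B}), $B_\nu$ is proportional to $\sum_lb_l\varrho^l\zeta^l$. In this sum, each term with $l>\mult(\nu)$ has larger order than the term with $l=\mult(\nu)$, and so does not appear in the leading part.
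\end{proof}

\begin{lemma}\label{lem:children}
A regular node has at most $4M+1$ open children.
\end{lemma}

\begin{proof}
Let $\nu$ be regular, of depth $t-1$, with parent $\mu$ and at least one open child. Then $\mu$ is open, by Lemma~\ref{lem:closed}. Let $\zeta=\zeta_\nu$ and $\varrho=\eps_t/\eps_{t-1}$. Note that
\[
\eps_t=\varrho^{3/2}\qquad\text{and}\qquad \eps_{t+1}/\eps_t=\varrho^3 .
\]
Let $\cO$ be the ring of rational functions of $(c,\eps)$ that have order at least 0.

We first show that the row space of $J_\nu$ varies slowly with $\zeta$. Divide all minors of $J_\mu$ by $\eps^a$, where $a$ is the order of $B_\mu$ at $\mu$. By Lemma~\ref{lem:minor}, they become polynomials over $\cO$ in the variable $\xi=\zeta_\mu-\psi_\nu=\varrho\zeta$. Since $\nu$ is regular, one of them, $\Delta(\xi)$, uses the $\zeta$ column and has $\Delta(0)$ invertible in $\cO$.

Row reduce $J_\nu$ so that the columns of $\Delta$ form an identity matrix. Written as differentials, the resulting rows are
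\[
d\zeta+\theta,\qquad \omega_1,\ \dots,\ \omega_{m-1},
\]
where $\theta$ and the $\omega_l$ involve only the $dc_i$. By Cramer's rule and (\ref{eqn:B}), each entry of $\omega_l$ has the form $h(\xi)/\Delta(\xi)$, and each entry of $\theta$ has the form $\varrho^{-1}h(\xi)/\Delta(\xi)$, with $h$ a polynomial over $\cO$. At any child of $\nu$ we have $\xi=O(\varrho)$. So Taylor expansion in $\xi$ gives, at any child,
\begin{equation}\label{eqn:taylor}
\theta=\varrho^{-1}\theta_0+\zeta\theta_1+\varrho\zeta^2\theta_2+O(\varrho^2),
\qquad
\omega_l=\omega_{l0}+\varrho\zeta\,\omega_{l1}+O(\varrho^2).
\end{equation}
The $2m+1$ vectors $\theta_0,\theta_1,\theta_2,\omega_{l0},\omega_{l1}$ have entries in $\cO$ and do not depend on the child. Call them the {\em Taylor vectors}.

Now let $\sigma$ be an open child, with coordinate $\zeta'$, so that $\zeta=\psi_\sigma+\varrho^3\zeta'$. Take orders at $\sigma$. Choose $f\in\mathcal R$ whose leading part depends on $\zeta'$, and scale it by a power of $\eps$ to have order 0. In the coordinates $(\zeta',c)$, all coefficients of $df$ are $O(1)$, and the coefficient of $d\zeta'$ has order exactly 0. Since $df$ lies in the row space, there are rational functions $\alpha,\alpha_l$ with
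\[
df=\alpha(d\zeta+\theta)+\sum_l\alpha_l\omega_l
=\alpha\varrho^3\,d\zeta'+\alpha(d\psi_\sigma+\theta)+\sum_l\alpha_l\omega_l .
\]
Thus $\alpha$ has the order of $\varrho^{-3}$. Dividing the $dc$ part by $\alpha$ gives
\begin{equation}\label{eqn:contain}
d\psi_\sigma+\theta+\sum_l(\alpha_l/\alpha)\,\omega_l=O(\varrho^3).
\end{equation}
In the column where $\omega_l$ has its pivot 1, $\theta$ and the other $\omega$'s vanish. That entry of (\ref{eqn:contain}) shows that $\alpha_l/\alpha=O(1)$. Substituting (\ref{eqn:taylor}), we conclude that $d\psi_\sigma$ is a linear combination of the Taylor vectors plus $O(\varrho^2)$.

Suppose that more than $2m+1$ children are open. Then some nonzero vector $v$ over $\R(c,\eps)$, supported on the coordinates $c_\sigma$ of the open children, is orthogonal to all the Taylor vectors. Scale $v$ so that the least order of its entries is 0. For each open child $\sigma$, the inner product of $v$ with $d\psi_\sigma$ is $O(\varrho^2)$. By N2, it is also a nonzero real multiple of $\eps_tv_\sigma=\varrho^{3/2}v_\sigma$. So every entry of $v$ is $O(\varrho^{1/2})$, a contradiction. Finally, $2m+1\le4M+1$.
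\end{proof}

\subsection{Counting rounds}

Assume $N\ge32M$, and consider a deterministic algorithm. Choose a leaf $\pi$ by walking down from the root, taking a uniformly random child at each step.

We define nodes $\nu^0,\nu^1,\dots,\nu^S$ on the path to $\pi$ so that the outcomes of the first $s$ rounds are the same at all leaves below $\nu^s$. Let $\nu^0$ be the root. The node $\nu^s$ determines the words of every processor in round $s+1$. Let $\nu^{s+1}$ be the first node of the path, at or below $\nu^s$, that is closed for all $P$ processors. If there is none, let it be $\pi$. By Lemma~\ref{lem:closed} these nodes have the stated property, for almost every $c$ and all sufficiently small $\eps$.

Whether $\nu^s=\nu$ depends only on the path down to $\nu$. So, given $\nu^s$, the rest of the path is still a uniform random walk. Fix a processor, and let $p_j$ be the probability that the node $j$ steps below $\nu^s$ exists and is open. A closed node has no open children, and at most a quarter of the children of a regular node are open. So Lemmas~\ref{lem:irregular} and \ref{lem:children} give
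\[
p_{j+1}\le \frac{p_j}{4}+\frac{4MD}{N^j}\qquad(j\ge1).
\]
Let $h=\lceil\log_ND\rceil$. For $j=h+i$ with $i\ge1$, the last term is at most $8^{-i}$. Hence $4^{i+1}p_{h+i+1}\le4^ip_{h+i}+4\cdot2^{-i}$, and so $p_{h+i}\le8\cdot4^{-i}$. By a union bound over the processors, the expected distance from $\nu^s$ to $\nu^{s+1}$ is at most
\[
h+1+\sum_{i\ge1}\min(1,\,8P\,4^{-i})\;\le\;\ell,\qquad\text{where}\quad \ell=5+\log_2P+\log_MD .
\]

By Markov's inequality, $\nu^S$ is a leaf with probability at most $S\ell/k$. If it is not a leaf, the output is the same at all leaves below it, and by N3 it is correct with probability at most $1/N$. So for almost every $c$, and all sufficiently small $\eps$, the algorithm succeeds with probability at most $S\ell/k+1/N$.

For a randomized algorithm, average this statement over its random choices and over $c$ uniform in the unit cube, and let $\eps\to0$. Fatou's lemma gives $2/3\le S\ell/k+1/N$. We have proved the following.

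\begin{theorem}\label{thm:general}
If a problem has a nested family of depth $k$ and width $N\ge32M$, then every deterministic or randomized algorithm for it needs at least
\[
\frac{k}{2\,(5+\log_2P+\log_MD)}
\]
rounds.
\end{theorem}

\section{Consequences for LU with Partial Pivoting}\label{sec:LU}

We now build a nested family for the problem of finding the pivot rows of a nonsingular matrix.

It helps to think of each column as a variable and each row as a linear form. Suppose that $j-1$ nonzero pivots have been chosen. The {\em probe} for column $j$ is the unique assignment in which variable $j$ is 1, all later variables are 0, and all pivot rows chosen so far vanish. The entry of a row in column $j$ of the Schur complement equals its value on the probe. So partial pivoting picks the row whose value on the probe is largest in magnitude.

\subsection{The tree}

Let $r$ be a positive even integer, and let $b$ and $k$ be positive integers. We call the integers $1,\dots,2r+b$ {\em positions}. The first $r$ are {\em left}, the next $r$ are {\em right}, and the last $b$ are {\em table} positions. Put $\kappa_i=1$, $-1$ or $0$ according as $i$ is a left, right or table position. Cut the {\em levels} $1,\dots,k$ into {\em epochs} of $r/2$ consecutive levels; the last epoch may be shorter.

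At level $t$ the path chooses a left position $u_t$, a right position $v_t$ and a table position $j_t$. No left or right position may be chosen twice in one epoch. So the tree has width $N=r^2b/4$. Write
\[
I_t=\{u_t,v_t,j_t\},\qquad d_t=\sum_{i\in I_t}4^{-i},\qquad e_t=4^{-u_t}-4^{-v_t}>0 .
\]

The vector $c$ has a coordinate $c_{t,u,v,j}$ for every level $t$, left position $u$, right position $v$ and table position $j$. Put $\gamma_{st}=c_{t,u_s,v_s,j_t}$ if $s$ and $t$ lie in the same epoch, and $\gamma_{st}=0$ otherwise. The center of the node reached after $t$ levels is
\begin{equation}\label{eqn:center}
\phi^{(t)}=\sum_{s\le t}\eps_sd_s-\frac58\sum_{s,s'\le t}e_s\,\eps_s\eps_{s'}\gamma_{ss'} .
\end{equation}
The step taken at level $t$ therefore has
\[
\psi=d_t-\frac58\Bigl(e_t\eps_t\,c_{t,u_t,v_t,j_t}+\sum_{s<t}\eps_s(e_s\gamma_{st}+e_t\gamma_{ts})\Bigr).
\]
Different choices give different numbers $d_t$, which is N1. Assign the coordinate $c_{t,u,v,j}$ to the child $(u,v,j)$. The sum over $s<t$ contains none of the assigned coordinates: $\gamma_{ts}$ belongs to an earlier level, and $\gamma_{st}$ is zero or uses positions that may not be chosen again. This gives N2.

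\subsection{The matrix}

The first two variables are $w$ and $y$. They are followed, for $t=1,\dots,k$ in turn, by
\[
x_{t,1},\ x'_{t,1},\ x_{t,2},\ x'_{t,2},\ \dots,\ x_{t,2r+b},\ x'_{t,2r+b},\ g_t .
\]
The first two rows are
\[
W=w-zy+\sum_{t,i}\frac{\eps_t}{\eps}\,4^{-i}x'_{t,i},
\qquad\qquad
Y=y-\sum_{t,i}(x_{t,i}-x'_{t,i}).
\]
For each level $t$ and position $i$ there is a {\em switch}, made of three rows:
\begin{align*}
\mathrm{On}_{t,i}&=x_{t,i}-\eps y-\kappa_ig_t+\eps w,\\
\mathrm{Off}_{t,i}&=(1-\eps+\eps\tau_{t,i})\,x_{t,i},\qquad\text{where }\tau_{t,i}=\tfrac12\,4^{-i}\eps_t,\\
\mathrm{Copy}_{t,i}&=\tfrac{9}{10}(x'_{t,i}-x_{t,i}).
\end{align*}
For each epoch $E$, left position $u$ and right position $v$ there is a {\em data row}
\[
\mathrm{Data}_{E,u,v}=\sum_{t\in E}\Bigl(\tfrac45(x'_{t,u}-x'_{t,v})+\eps_t\sum_{j}c_{t,u,v,j}\,x'_{t,j}\Bigr),
\]
where $j$ runs over the table positions.

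Informally, the variable $w$ carries the part of $z$ that has not yet been decoded. Each switch reads one digit of it. The three switches that turn on at a level select one of $r^2$ data rows and one of $b$ entries in that row. That entry must be subtracted from $z$ before the next level can be read.

\begin{lemma}\label{lem:pivots}
Let $z=\phi^{(k)}$ be the center of a leaf, let $c$ lie in the unit cube, and let $\eps>0$ be sufficiently small. Then partial pivoting chooses the following rows:
\begin{itemize}
\item $W$ in column $w$, and $Y$ in column $y$;
\item $\mathrm{On}_{t,i}$ in column $x_{t,i}$ if $i\in I_t$, and $\mathrm{Off}_{t,i}$ otherwise;
\item $\mathrm{Copy}_{t,i}$ in column $x'_{t,i}$;
\item $\mathrm{Data}_{E,u_t,v_t}$ in column $g_t$, where $E$ is the epoch of $t$.
\end{itemize}
Each pivot tends to a nonzero limit as $\eps\to0$. Its magnitude exceeds that of every other candidate by at least $\eta\,\eps\eps_k$, where $\eta>0$ does not depend on $c$ or $\eps$.
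\end{lemma}

\begin{proof}
We use induction on the columns. The earlier pivots have nonzero limits, so the probe is continuous at $\eps=0$, uniformly in $c$. We first evaluate all candidates at $\eps=0$. Then $z=0$, the row $W$ is just $w$, and $y$ appears only in $Y$. The choices in columns $w$ and $y$ are immediate.

In a later column, the earlier pivots impose these conditions. For a completed switch, $x'_{s,i}=x_{s,i}$, and this value is $\kappa_ig_s$ if the switch is on and 0 if it is off. For a completed level $s$, the data row gives $2g_s=0$, unless some other variable of that row is nonzero in the probe. There are three cases.

\begin{description}
\item[Column $x_{t,i}$.] Apart from $y$, all earlier variables vanish. The rows $\mathrm{On}_{t,i}$ and $\mathrm{Off}_{t,i}$ have value 1, the row $\mathrm{Copy}_{t,i}$ has value $-9/10$, and all other candidates have value 0.

\item[Column $x'_{t,i}$.] Here $x_{t,i}=0$, because $g_t=0$, so $\mathrm{Copy}_{t,i}$ has value $9/10$. If $i$ is not a left or right position chosen earlier in the epoch, then every $g_s$ is 0. The only other candidates with nonzero value are then data rows, of magnitude $4/5$. If $i$ is $u_s$ or $v_s$ for an earlier level $s$ of the epoch, then $|g_s|=1/2$ and the other $g$'s are 0. The unused switch rows of level $s$ have magnitude at most $1/2$. In a data row, the left variables sum to $0$ or $\pm1/2$, and so do the right ones, so its magnitude is at most $4/5$. All remaining candidates have value 0.

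\item[Column $g_t$.] Here $x'_{t,u_t}=1$ and $x'_{t,v_t}=-1$. No earlier pivot data row contains these variables, so the earlier $g_s$ are 0. The row $\mathrm{Data}_{E,u_t,v_t}$ has value $8/5$. Other data rows have magnitude at most $4/5$, and unused switch rows at most 1.
\end{description}

It remains to break the tie in column $x_{t,i}$, so now let $\eps>0$. The earlier Copy rows and the row $Y$ give $y=1$ exactly. Thus $\mathrm{On}_{t,i}$ has value $1-\eps+\eps w$, and $\mathrm{Off}_{t,i}$ has value $1-\eps+\eps\tau_{t,i}$. We must compare $w$ with $\tau_{t,i}$.

Each earlier switch that is on gives $x'_{s,i'}=\eps(1-w)+\kappa_{i'}g_s$, where $g_t=0$. For $s<t$, the pivot data row of level $s$ gives
\[
g_s=-\frac58\,\eps(1-w)\sum_{s'}\eps_{s'}\gamma_{ss'} .
\]
Here $s'$ runs over the levels before $t$, and also over $t$ itself if $j_t<i$. Substituting into $W$ and comparing with (\ref{eqn:center}) yields
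\[
w=z-(1-w)\phi^*,\qquad\text{where}\quad
\phi^*=\phi^{(t-1)}+\eps_t\sum_{i'\in I_t,\ i'<i}4^{-i'}+O(\eps_1\eps_t).
\]
Also $z=\phi^{(t-1)}+\eps_td_t+O(\eps_1\eps_t)$ and $\phi^*=O(\eps_1)$. Therefore
\[
w=\frac{z-\phi^*}{1-\phi^*}=\eps_t\Bigl(\sum_{i'\in I_t,\ i'\ge i}4^{-i'}+O(\eps_1)\Bigr).
\]
The sum is at least $4^{-i}$ if $i\in I_t$, and less than $4^{-i}/3$ otherwise. So the stated row wins, by a margin of at least a constant times $\eps\eps_t$.
\end{proof}

\subsection{The lower bound}

We may assume $M\ge8$ and $n\ge16$; increasing $M$ to 8 only strengthens the algorithm. Let $r$ be the largest even integer not exceeding $\min(M^{1/3},\sqrt n/2)$, and put
\[
b=\lceil128M/r^2\rceil,\qquad k=\lfloor n/(8b)\rfloor .
\]
Then $N\ge32M$ and $b\ge128r$. Also $k+1=\Omega(nr^2/M)=\Omega(\min(n^2/M,\,n/M^{1/3}))$. If $k=0$, the bound below is trivial, so let $k\ge1$. The number of rows constructed is
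\[
2+3k(2r+b)+\lceil2k/r\rceil r^2\;\le\;2+4kb+n/4\;\le\;n,
\]
and there are fewer columns than rows.

Add zero rows until there are $n$ rows. At $\eps=z=0$ the matrix does not depend on $c$, and by Lemma~\ref{lem:pivots} it has full column rank. Append constant columns that make it a nonsingular $n$-by-$n$ matrix. The inputs at the leaves are then nonsingular for small $\eps$. Their pivot rows are still given by Lemma~\ref{lem:pivots}, and these rows determine the leaf. So N3 holds, and Theorem~\ref{thm:general} gives our main result.

\begin{theorem}\label{thm:LU}
Every deterministic or randomized algorithm that finds the pivot rows of Gaussian elimination with partial pivoting, for all nonsingular real $n$-by-$n$ matrices, needs
\[
\Omega\left(\frac{\min\left(n^2/M,\; n/M^{1/3}\right)}{1+\log P+\log_M D}\right)
\]
rounds. The implied constant is absolute.
\end{theorem}

The case considered in \cite{BDHS} is that of minimal memory.

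\begin{corollary}\label{cor:minimal}
Let $M=\Theta(n^2/P)$ and $D=n^{O(1)}$, and fix $\delta>0$. Partial pivoting needs $\Omega(P/\log P)$ rounds when $2\le P\le\sqrt n$, and $\Omega((nP)^{1/3}/\log P)$ rounds when $\sqrt n\le P\le n^{2-\delta}$. In particular, no algorithm for it has latency $\sqrt P\,(\log P)^{O(1)}$, whatever its bandwidth.
\end{corollary}

\section{Consequences for Other Pivoting Rules}\label{sec:other}

The other conventional rules (see \cite{Hig02} for their definitions) can be made to follow the pivots of Lemma~\ref{lem:pivots}. In each case the tree and its centers stay the same, so only N3 needs checking.

Let $A$ be the matrix of Section~\ref{sec:LU}. Put $\lambda=\eps_{k+1}$ and $\Lambda=\mathrm{diag}(\lambda,\lambda^2,\dots,\lambda^n)$. Below we consider only the steps covered by Lemma~\ref{lem:pivots}. During these steps the Schur complements of $A$ stay bounded as $\eps\to0$, and the pivots stay bounded away from zero.

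\subsection{Complete and rook pivoting}

In each Schur complement of $A\Lambda$, the largest entry of the first remaining column is larger in magnitude than every entry of the later columns. So complete pivoting on $A\Lambda$ chooses the same pivots as partial pivoting on $A$. So does rook pivoting, whose search starts in the first remaining column.

\subsection{$LDL^T$ factorization}

Take the symmetric matrix $\left[\begin{smallmatrix}0&A^T\\A&0\end{smallmatrix}\right]$, and reorder it so that the columns of $A$ occupy the odd indices, in order, and the rows of $A$ occupy the even indices. Its diagonal is zero. The Bunch--Kaufman rule \cite{BK77} therefore takes a 2-by-2 pivot, formed from the first column of $A$ and the row holding that column's largest entry.

The interchange involves only even indices. The resulting Schur complement has the same form, with $A$ replaced by its own Schur complement. So the rule reproduces partial pivoting on $A$, and the dimension only doubles.

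\subsection{QR and Cholesky factorizations}

At step $j$, QR with column pivoting applied to $(A\Lambda)^T$ picks the row of $A\Lambda$ that is farthest from the span of the $j-1$ rows already picked. The squared distance is a ratio of two Gram determinants. By the Cauchy--Binet formula, the Gram determinant of $j$ rows of $A\Lambda$ is $\lambda^{j(j+1)}(\Delta^2+O(\lambda^2))$, where $\Delta$ is the minor of $A$ in those rows and the first $j$ columns.

The squared distance is thus $\lambda^{2j}(s^2+O(\lambda^2))$, where $s$ is the row's entry in column $j$ of the Schur complement of $A$. Since $\lambda^2$ is much smaller than the margin in Lemma~\ref{lem:pivots}, the same rows are picked.

Cholesky with diagonal pivoting, applied to $(A\Lambda)(A\Lambda)^T$, compares the same squared distances. The entries of this matrix have degree at most 2 in $z$, as a nested family requires.

\begin{corollary}\label{cor:other}
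The bounds of Theorem~\ref{thm:LU} and Corollary~\ref{cor:minimal} also hold for finding the pivots of LU with complete or rook pivoting, Bunch--Kaufman $LDL^T$, QR with column pivoting, and Cholesky with diagonal pivoting.
\end{corollary}

The model covers the single square roots that occur in Cholesky and Gram--Schmidt factors. It does not cover algorithms that keep deeply nested square roots between messages, as Householder QR does.

\section{Attaining the lower bounds, and open problems}\label{sec:open}

For $P\le n$, the following standard algorithm uses $O(n^2/P)$ memory per processor. Each processor holds about $n/P$ consecutive columns. The processors take turns to factor their columns locally and to broadcast the pivots and multipliers along a tree. This performs partial pivoting with $O(P\log P)$ messages on the critical path. So for $P\le\sqrt n$, the latency of partial pivoting is $P$ up to logarithmic factors, which is the square of the latency of tournament pivoting. Table~\ref{tbl:par} summarizes the situation.

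\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|}\hline
LU factorization & Lower bound & Upper bound\\ \hline\hline
No pivoting, or tournament pivoting & $\Omega(\sqrt P)$ \cite{BDHS} & $\sqrt P\,(\log P)^{O(1)}$ \cite{GDX11}\\ \hline
Partial pivoting, $P\le\sqrt n$ & $\Omega(P/\log P)$ & $O(P\log P)$\\ \hline
Partial pivoting, $\sqrt n\le P\le n^{2-\delta}$ & $\Omega((nP)^{1/3}/\log P)$ & $O(\min(P,n)\log P)$\\ \hline
\end{tabular}
\caption{Messages on the critical path when $M=\Theta(n^2/P)$. The first lower bound is for conventional $\Theta(n^3)$ algorithms. The other two are Corollary~\ref{cor:minimal}.}
\label{tbl:par}
\end{table}

For $P>\sqrt n$ our bound does not match the best algorithm. The loss comes from the way data rows are selected: choosing among $r^2$ rows costs about $r$ columns per level, and those rows serve for only $r/2$ levels. We conjecture that the true latency is $\min(P,n)$ up to logarithmic factors.

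The algorithm above moves at least a constant times $n^2$ words along its critical path, so it is far from optimal in bandwidth. Our lower bound ignores bandwidth. It is open whether partial pivoting with bandwidth $O(n^2/\sqrt P)$ needs nearly $n$ messages even when $P$ is small.

Finally, the hard matrices rely on near-ties. The latency of threshold pivoting, and of partial pivoting on random matrices or on inputs of fixed precision, remains open.

\end{document}
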